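\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\I}{{\mathbb I}}
\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Ri}{{\cal R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ha}{{\textstyle\frac12}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{Continuity of the interface transition for a class of\\ cancellative systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
One-dimensional voter models with balancing selection are expected to have a
phase transition at which the interface between the two types loses its
tightness. We prove that this transition is continuous, in the following
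sense. Consider finite range cancellative systems that are symmetric in the
types and in space and that have a nearest-neighbour voter component. Then the
mean number of places where the types meet in the equilibrium interface is a
continuous $[1,\infty]$-valued function of the rates. Thus strong interface
tightness is an open condition, and the mean size of the interface diverges at
the boundary of the phase where it holds. Throughout this phase, the size of
the interface has an exponential tail and the duration of its excursions has
tail exponent $3/2$, as had been conjectured. We also show that strong
interface tightness holds if and only if a single mutant has a bounded
expected number of descendants. The proofs need neither monotonicity nor a
small parameter.
\end{abstract}

\section{Introduction and main result}

A guiding principle of spatial population genetics says that two types coexist
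when each of them can invade territory held by the other; see \cite{Dur02}. For
one-dimensional models of balancing selection, Swart \cite{Swa13} gave a
precise meaning to the absence of invasion, called strong interface tightness,
and proved that it rules out coexistence. Little is known about the phase in
which strong interface tightness holds, or about the way this phase ends. The
transition is believed to be in the parity conservation universality class
\cite{CT98,SV10}. The usual tools for phase transitions do not apply to it,
since the models are in general not attractive and are not known to be
monotone in their parameters.

In this paper we show that the noninvadable phase is open and ends in a
continuous transition, and we describe the interface throughout the phase. The
general statements are in Section~\ref{S:methods}. We first present them for
three models studied in \cite{NP99,SS08a,Swa13}.

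The models are Markov processes $X=(X_t)_{t\geq0}$ in $\{0,1\}^\Z$ that depend
on a {\em competition parameter} $0<\alpha\leq1$. Fix $L\geq2$. Given a
configuration $x$ and a site $i$, let $f$ be the fraction of the sites $j$ with
$0<|i-j|\leq L$ for which $x(j)\neq x(i)$. The type at $i$ flips at rate
$f(1-f+\alpha f)$ in the {\em neutral Neuhauser-Pacala model}, at rate
$\alpha f+(1-\alpha)1_{\{f>0\}}$ in the {\em affine voter model}, and at rate
\[
\ha\alpha\big(1_{\{x(i-1)\neq x(i)\}}+1_{\{x(i)\neq x(i+1)\}}\big)
+\ha(1-\alpha)\big(1_{\{x(i-2)\neq x(i-1)\}}+1_{\{x(i+1)\neq x(i+2)\}}\big)
\]
in the {\em rebellious voter model}. All three are voter models when
$\alpha=1$. Lowering $\alpha$ favours types that are locally rare.

We identify a configuration with its set of ones, and write $|x|$ for the
cardinality of this set. Let $\nabla x$ be the set of $i\in\Z+\ha$ with
$x(i-\ha)\neq x(i+\ha)$. The {\em interface model} $Y_t:=\nabla X_t$ is a
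Markov process, whose points we call particles. Start $X$ with zeros on one
half-line and ones on the other, so that $Y$ starts with one particle. Then
$|Y_t|$ is always finite and odd. Translating $Y_t$ so that its left-most
particle is at the origin, we get a Markov chain $\hat Y$ with a countable
state space $\hat S$. One says that $X$ exhibits {\em interface tightness}
\cite{CD95} if the one-particle state is positive recurrent for $\hat Y$. In
that case $\hat Y_t$ has a limit in law $\hat Y_\infty$, and we call
\begin{equation}\label{mdef}
m:=\E\big[|\hat Y_\infty|\big]
\end{equation}
the {\em mean interface size}. If interface tightness fails, we set
$m:=\infty$. {\em Strong interface tightness} means that $m<\infty$, and
{\em coexistence} means that $X$ has an invariant law that gives no mass to the
two constant configurations.

\begin{theorem}{\bf(Continuity of the transition)}\label{T:intro}
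Consider the neutral Neuhauser-Pacala model, the affine voter model, or the
rebellious voter model.
\begin{itemize}
\item[{\rm(a)}] The function $\alpha\mapsto m(\alpha)$ is continuous from
$(0,1]$ to $[1,\infty]$, and $m(1)<\infty$.
\item[{\rm(b)}] For every $\alpha$ with $m(\alpha)<\infty$, the probability
$\P[|\hat Y_\infty|\geq n]$ decays exponentially in $n$.
\item[{\rm(c)}] Let
$\alpha_{\rm c}:=\inf\{\alpha>0:m<\infty\mbox{ on }[\alpha,1]\}$. Then
$\alpha_{\rm c}<1$, and there is no coexistence for $\alpha>\alpha_{\rm c}$. If
$\alpha_{\rm c}>0$, then strong interface tightness fails at $\alpha_{\rm c}$,
and $m(\alpha)\to\infty$ as $\alpha\downarrow\alpha_{\rm c}$.
\end{itemize}
\end{theorem}

The Neuhauser-Pacala and rebellious voter models exhibit coexistence for small
$\alpha$, by \cite[Thm~1~(b)]{NP99} and \cite[Thm~4]{SS08a}. For these two
models we therefore have $0<\alpha_{\rm c}<1$.

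We compare this with earlier work. Interface tightness for voter models is due
to Cox and Durrett \cite{CD95}, and was extended to kernels with a finite
second moment in \cite{BMV07}. Sturm and Swart \cite{SS08b} gave a proof by a
Lyapunov function, which also covers voter models with exclusion dynamics.
These arguments use special features of the rates. For the three models above,
\cite{Swa13} poses the problem of proving noncoexistence or interface
tightness for some $\alpha<1$; see also \cite[Question~Q4]{SS08a}. This is the
special case of continuity at the point $\alpha=1$.

The simulations of the rebellious voter model by Swart and Vrbensk\'y
\cite{SV10} indicate a single continuous transition near $\alpha=0.51$. On the
basis of these simulations, \cite{Swa13} conjectures that a tight interface
always has a size with finite mean and exponential tail. In \cite{SV10} it is
also conjectured that the duration of an excursion away from the one-particle
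state has a tail of order $t^{-3/2}$. We prove the exponential tail, and the
exponent $3/2$ (Theorem~\ref{T:tails}), wherever $m<\infty$. Some parts of the
numerical picture remain open. We do not prove that interface tightness implies
strong interface tightness, that $\{\alpha:m(\alpha)<\infty\}$ is an interval,
or that coexistence fails at $\alpha_{\rm c}$.

Part~(a) is an analogue of the divergence of the mean cluster size in
percolation \cite{AN84}. For additive particle systems, see \cite{CS26} for
recent results on sharpness. In such models the subcritical phase is governed
by exponential decay. In our case, parity conservation forces power laws
throughout the phase, and a different argument is needed.

Section~\ref{S:methods} describes the general class of systems, states our
results for this class, and explains the method. Section~\ref{S:proofs}
contains the proofs.

\section{Methods and further results}\label{S:methods}

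\subsection{Cancellative systems}

Let $\I$ be $\Z$ or $\Z+\ha$, let $\oplus$ denote addition modulo 2, and let
$\delta_i$ be the configuration $\{i\}$. We view a finite set $A\subset\I^2$ as
a matrix, acting by $Ax(i):=\bigoplus_{j:(i,j)\in A}x(j)$. Its {\em support} is
the set of all sites that occur in one of its pairs. A {\em cancellative
system} \cite{Gri79} with rates $r$ jumps from $x$ to $x\oplus Ax$ at rate
$r(A)$. For $R\geq1$, let $\Ri_R$ be the set of rates $r$ with the following
properties.
\begin{itemize}
\item $r$ is invariant under translations and reflections of the lattice.
\item $r(A)=0$ unless the support of $A$ has diameter at most $R$.
\item $r(A)=0$ unless each row of $A$ has an even number of entries. This says
that the dynamics are {\em type-symmetric}.
\item $r(\{i\}\times\{i,i+1\})>0$. This is the rate of the {\em voter move} in
which a site copies the type of a given nearest neighbour.
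\end{itemize}
Only finitely many matrices are involved up to translation, so $\Ri_R$ is a
subset of a Euclidean space. We give it the induced topology. The three models
of Theorem~\ref{T:intro} have rates in $\Ri_{2L}$ that depend affinely on
$\alpha$; see \cite[(1.5)--(1.7)]{SS08a}. For any $r\in\Ri_R$, we define $Y$,
$\hat Y$ and $m=m(r)$ as in the introduction.

\subsection{Dual and interface models}\label{S:dual}

The {\em dual} of a cancellative system is obtained by transposing all its
matrices. We use the following facts from \cite[Section~2.2]{Swa13}. If $X$ is
type-symmetric and cancellative, then its interface model $Y$ is cancellative
and preserves parity. Each matrix $A$ of $X$ corresponds to a matrix $B$ of $Y$
with the same rate, determined by $B\nabla=\nabla A$. The dual $X'$ of $Y$ is
again type-symmetric, and its interface model $Y'$ is the dual of $X$:
\[
\begin{array}{ccc}
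X&\stackrel{\nabla}{\longrightarrow}&Y\\[2pt]
\mbox{\scriptsize dual}\updownarrow\phantom{\mbox{\scriptsize dual}}&&
\phantom{\mbox{\scriptsize dual}}\updownarrow\mbox{\scriptsize dual}\\
Y'&\stackrel{\nabla}{\longleftarrow}&X'
\end{array}
\]
In particular, $X''=X$. A voter move of $X$ corresponds to a nearest-neighbour
jump of a particle of $Y$, with annihilation if the target site is occupied,
and hence to a voter move of $X'$. If $X$ has rates in $\Ri_R$, then $X'$ has
rates in $\Ri_{R+1}$.

From now on we shift the lattice so that $Y$ and $X'$ live on $\Z$. In the
graphical representation, each matrix is applied at the times of a Poisson
process; we call these events {\em marks}. This gives random linear maps
$M_{s,t}$ with $Y_t=M_{s,t}Y_s$. The transpose of $M_{0,t}$ is distributed as
the corresponding map for $X'$. We call $Y^i_t:=M_{0,t}\delta_i$ the {\em
cloud} of the site $i$. By linearity, $Y_t$ is the sum modulo 2 of the clouds
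of the sites in $Y_0$. Unless stated otherwise, $Y_0=\delta_0$. Duality gives
\begin{equation}\label{dual}
\P^x[X'_t(z)=1]=\P\big[|x\cap(Y_t+z)|\mbox{ is odd}\big],
\qquad\mbox{and so}\qquad\E^{\delta_0}|X'_t|=\E|Y_t|.
\end{equation}

\subsection{The noninvadable phase}

Our general result is the following.

\begin{theorem}{\bf(Continuity of the mean interface size)}\label{T:cont}
For each $R$, the function $m:\Ri_R\to[1,\infty]$ is continuous. In particular,
strong interface tightness is an open condition on the rates.
\end{theorem}

The next theorem shows that several natural notions of noninvadability agree.

\begin{theorem}{\bf(Forms of noninvadability)}\label{T:equiv}
For $X$ with rates in $\Ri_R$, the following are equivalent.
\begin{itemize}
\item[{\rm(i)}] $X$ exhibits strong interface tightness.
\item[{\rm(ii)}] $\liminf_{t\to\infty}t^{-1}\int_0^t\E|Y_s|\,ds<\infty$.
\item[{\rm(iii)}] $X'$ exhibits strong interface tightness.
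\item[{\rm(iv)}] The process $X$ started with a single one satisfies
$\sup_t\E|X_t|<\infty$.
\end{itemize}
\end{theorem}

Let $\tau$ be the first time at which $Y$ jumps to a state with exactly one
particle. A jump from one such state to another counts. The successive times of
this kind cut the path of $Y$ into {\em excursions}, which are i.i.d.\ up to
translation.

\begin{theorem}{\bf(Tails)}\label{T:tails}
Let $X$ have rates in $\Ri_R$ and exhibit strong interface tightness.
\begin{itemize}
\item[{\rm(a)}] For each $\eps>0$, one has $\P[\tau>t]=O(t^{-3/2+\eps})$ and
$\P[\diam\hat Y_\infty>\ell]=O(\ell^{-1+\eps})$.
\item[{\rm(b)}] If $m>1$, i.e., if a single particle can branch, then
$\P[\tau>t]=t^{-3/2+o(1)}$.
\item[{\rm(c)}] There is a $\theta>0$ such that
$\E[e^{\theta|\hat Y_\infty|}]<\infty$.
\end{itemize}
\end{theorem}

The bound on the diameter is essentially optimal, since for voter models of
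range at least two the diameter has infinite mean \cite[Thm~1.4]{BMSV06}.

\subsection{A bound that improves itself}

Put $\mu(t):=\E[|Y_t|;\,\tau>t]$. By the cycle formula for invariant laws,
strong interface tightness holds if and only if $\mu$ is integrable, and then
\begin{equation}\label{cycle}
m=\int_0^\infty\mu(t)\,dt\Big/\int_0^\infty\P[\tau>t]\,dt.
\end{equation}
The main step is to show that integrability of $\mu$, with an arbitrarily bad
modulus, implies polynomial decay. The statement involves only a finite time
interval, and its conclusion reaches further in time than its assumption. This
allows us to iterate it for perturbed rates.

\begin{proposition}{\bf(Self-improvement)}\label{P:boot}
Fix $R$, constants $\kappa,\eps>0$, and a nonincreasing function
$\omega:[0,\infty)\to[0,\infty)$ that tends to zero. There is a $C<\infty$ with
the following property. Let $r\in\Ri_R$ have voter rate at least $\kappa$ and
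all rates at most $1/\kappa$, let $T\geq2$, and assume that
\begin{equation}\label{H}
\int_a^T\mu(t)\,dt\leq\omega(a)\qquad(0\leq a\leq T).
\end{equation}
Then $\mu(t)\leq Ct^{-3/2+\eps}$ for $1\leq t\leq2T$.
\end{proposition}

The proof has three parts. First, linearity and (\ref{H}) force a cloud to move
diffusively. Second, each interface of $X'$ feeds the variance of $X'$ at later
times. As this variance is bounded, $X'$ has few interfaces, and by duality
clouds that come close to each other coalesce. Third, a long excursion of $Y$
requires three clouds that avoid each other, and this has probability about
$t^{-3/2}$.

Some of these ideas have precedents. The martingales in the second part are
local, finite-time versions of the harmonic function in \cite{Swa13}, and the
variance plays a role similar to that of the number of inversions in
\cite{CD95,SS08b}. The integrability of the meeting time of three walkers
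was used in \cite{SS15} to prove extinction for a monotone system with a small
branching rate.

\section{Proofs}\label{S:proofs}

We increase $R$ by one, so that it bounds the supports of the matrices of all
four systems. A mark changes $Y$ only if its support contains a particle. Hence
$|Y_t|$ is dominated by a branching process with bounded rate and offspring,
and the region that can be reached from a half-line grows by at most $R$ sites
at the times of a Poisson process of bounded rate. We refer to these facts as
the {\em crude bounds}.

In Sections~\ref{S:diff}--\ref{S:exc} we work under the assumptions of
Proposition~\ref{P:boot}. The constants $c,C\in(0,\infty)$ may change from line
to line. These and all other constants depend only on $R,\kappa,\omega$ and on
explicitly chosen parameters. They do not depend on $T$ or on $r$.

\subsection{Diffusive bounds}\label{S:diff}

On $\{\tau<\infty\}$, define $\xi$ by $Y_\tau=\delta_\xi$. Let $\zeta_t$ be the
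site where the excursion in progress at time $t$ started, and put
\[
D_t:=\max_{i\in Y_t}|i-\zeta_t|,\qquad V(t):=\E[\xi^2;\,\tau\leq t],\qquad
\Lambda(t):=\sqrt{tV(t)}.
\]
The crude bounds and the voter moves give $c\leq V(1)\leq C$ and $V(t)<\infty$.
Note that $\Lambda(2t)\geq\sqrt2\,\Lambda(t)$.

\begin{lemma}{\bf(Uniform integrability)}\label{L:ui}
There is a constant $\bar m$ such that $\E|Y_t|\leq\bar m$ for $t\leq T$. For
each $\delta>0$ there is a $k$ such that $\E[|Y_t|;\,D_t>k]\leq\delta$ for
$t\leq T$. Moreover, $\E[\sup_{s\leq t}\zeta_s^2]\leq C\Lambda(t)^2$ for
$t\geq1$.
\end{lemma}

\begin{proof}
A state that can jump to a one-particle state has at most $R+2$ particles. So
excursions end at a rate that is at most $C$. Let
$\mu_k(s):=\E[|Y_s|;\,\tau>s,\ D_s>k]$. Decomposing at the start of the current
excursion gives
\begin{equation}\label{lastexit}
\E[|Y_t|;\,D_t>k]\leq\mu_k(t)+C\int_0^t\mu_k(s)\,ds.
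\end{equation}
By the crude bounds, $\mu(t)\leq C\int_{t-1}^t\mu(s)\,ds$ for $t\geq1$. Thus,
for any $a\geq1$ and $t\leq T$, the right-hand side of (\ref{lastexit}) is at
most $C\omega(a-1)+Ca\sup_{s\leq a}\mu_k(s)$. Taking $a=1$ and $k=-1$ gives the
first claim. Taking first $a$ and then $k$ large gives the second.

For $s\leq t$, the variable $\zeta_s$ is a partial sum of i.i.d.\ copies of the
symmetric variable $\xi1_{\{\tau\leq t\}}$. The number of terms is less than
the index of the excursion in progress at time $t$, which is a stopping time
with mean at most $1+Ct$. Doob's inequality and Wald's identity give the last
claim.
\end{proof}

\begin{lemma}{\bf(Diffusive moments)}\label{L:mom}
Let $g_t(i):=\P[i\in Y_t]$. Then $V(T)\leq C$, and for each $p\geq1$,
\begin{equation}\label{mom}
\sum_i|i|^pg_t(i)\leq C_pt^{p/2}\qquad(1\leq t\leq2T).
\end{equation}
\end{lemma}

\begin{proof}
Let $h_t(i):=\P[i\in Y_t,\ \tau>t]$, which has total mass $\mu(t)$. Since
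$Y_{2t}$ is contained in the union of the sets $M_{t,2t}\delta_i$ with
$i\in Y_t$, we have
\[
g_{2t}\leq g_t*g_t,\qquad h_{2t}(i)\leq\P[i\in Y_{2t},\ \tau>t]\leq h_t*g_t(i).
\]
By H\"older's inequality, it suffices to consider integers $p$ with
$2^{p/2}\geq4\bar m+2$. Write $\|g\|^p:=\sum_i|i|^pg(i)$, and let
$1\leq t\leq T$.

We first compare $\|g_t\|$ with $\Lambda(t)$. The inequality
$(x+y)^p\leq x^p+y^p+2^p(x^{p-1}y+xy^{p-1})$ gives
\[
\|g_{2t}\|^p\leq2\bar m\|g_t\|^p+2^{p+1}\bar m^{1/p}\|g_t\|^{p-1}\sum_i|i|g_t(i).
\]
By Lemma~\ref{L:ui} and Chebyshev's inequality, for each $\delta>0$ there is a
$\lambda$ such that $g_t$ has mass at most $\delta$ outside
$[-\lambda\Lambda(t),\lambda\Lambda(t)]$. Hence
$\sum_i|i|g_t(i)\leq\bar m\lambda\Lambda(t)+\delta^{1-1/p}\|g_t\|$. Choosing
$\delta$ small and using Young's inequality, we get
\begin{equation}\label{grec}
\|g_{2t}\|^p\leq(2\bar m+1)\|g_t\|^p+C\Lambda(t)^p.
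\end{equation}
So $Q(t):=\|g_t\|^p/\Lambda(t)^p$ satisfies $Q(2t)\leq\ha Q(t)+C$. As $Q\leq C$
on $[1,2]$, it follows that $\|g_t\|\leq C\Lambda(t)$.

It remains to bound $V$. For $t=2^n\leq T$, put
\[
a_n:=t^{1/p}\|h_t\|/\Lambda(t),\qquad b_n:=(t\mu(t))^{1/p}.
\]
We have $\mu(t)\leq\bar m\mu(s)$ for $s\leq t$, so
$b_n^p\leq2\bar m\int_{t/2}^t\mu(s)\,ds$ and $\sum_nb_n^p\leq C$. By
Minkowski's inequality,
\begin{equation}\label{mink}
\|h_t*g_t\|\leq\bar m^{1/p}\|h_t\|+\mu(t)^{1/p}\|g_t\|
\leq t^{-1/p}\Lambda(t)\big(\bar m^{1/p}a_n+Cb_n\big).
\end{equation}
Therefore $a_{n+1}\leq(2\bar m)^{1/p}2^{-1/2}a_n+Cb_n$. The coefficient of
$a_n$ is less than one, so also $\sum_na_n^p\leq C$.

Condition on the path up to time $\tau$, and suppose that $t<\tau\leq2t$. Then
$Y_{2t}-\xi$ is nonempty and symmetric in law, so with probability at least
$\ha$ there is an $i\in Y_{2t}$ with $|i|\geq|\xi|$. Using (\ref{mink}) and
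$i^2\leq\Lambda^2(1+|i/\Lambda|^p)$, we obtain
\[
V(2t)-V(t)\leq2\sum_ii^2\,h_t*g_t(i)\leq CV(t)(a_n^p+b_n^p).
\]
Hence $V(T)\leq V(1)\prod_n\big(1+C(a_n^p+b_n^p)\big)\leq C$. Now (\ref{mom})
follows for $t\leq T$, and by (\ref{grec}) for $t\leq2T$.
\end{proof}

\subsection{Variance and coalescence}

For $x\in\{0,1\}^\Z$ with $|\nabla x|<\infty$, define
\[
G_u(x):=\sum_{z\in\Z}\Var^x\big(X'_u(z)\big)\qquad(u\geq0).
\]
This is finite by the crude bounds.

\begin{lemma}{\bf(Interfaces produce variance)}\label{L:var}
The function $t\mapsto\E^x[G_{u-t}(X'_t)]$ is nonincreasing on $[0,u]$, and
\begin{equation}\label{drift}
\E^x[G_{u-1}(X'_1)]\leq G_u(x)-c\,|\nabla x|/\sqrt u\qquad(1\leq u\leq T).
\end{equation}
\end{lemma}

\begin{proof}
Let $f_v(x)$ be the vector with coordinates $f_v(x)(z):=\P^x[X'_v(z)=1]$, and
let $r'$ denote the rates of $X'$. Summing the variances of the martingales
$f_{u-t}(X'_t)(z)$ over $z$, we find that
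\begin{equation}\label{qv}
G_u(x)-\E^x[G_{u-t}(X'_t)]=\int_0^t\sum_Ar'(A)\,
\E^x\big\|f_{u-s}(X'_s\oplus AX'_s)-f_{u-s}(X'_s)\big\|_2^2\,ds,
\end{equation}
where $\|\cdot\|_2$ is the norm of $\ell^2(\Z)$. This proves the first claim.

By Lemmas~\ref{L:ui} and \ref{L:mom}, we can fix an integer $k\geq1$ and a
$\lambda$ such that, for all $v\leq u$, both $\E[|Y_v|;\,D_v>k]$ and
$\P[|\zeta_v|>\lambda\sqrt u]$ are at most $1/10$. Let $J$ be an interval of
$K:=20k$ sites. Suppose that $x^0$ and $x^1$ agree outside $J$ and are constantly
$0$ and $1$ on $J$, respectively. We claim that
\begin{equation}\label{gap}
\|f_v(x^1)-f_v(x^0)\|_2^2\geq c/\sqrt u\qquad(v\leq u).
\end{equation}
Indeed, since $|Y_v|$ is odd, (\ref{dual}) gives
\[
f_v(x^1)(z)-f_v(x^0)(z)\geq\P[Y_v+z\subset J]
-\P[Y_v+z\mbox{ meets both $J$ and }J^{\rm c}].
\]
Sum this over the at most $C\sqrt u$ sites $z$ within distance
$\lambda\sqrt u+k$ of $J$. If $D_v\leq k$ and $|\zeta_v|\leq\lambda\sqrt u$,
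then the first event holds for at least $18k$ of these sites. The second event
holds for at most $4k$ sites if $D_v\leq k$, and always for at most $K|Y_v|$
sites. So the sum is at least $\frac{8}{10}\cdot18k-4k-2k\geq1$, and
(\ref{gap}) follows by Cauchy-Schwarz.

Now let $x(i)\neq x(i+1)$, and put $J:=\{i+1,\ldots,i+K\}$ and
$\bar J:=J\cup\{i\}$. Consider the sequence of $2K-1$ voter moves that first
spreads the type of $i+1$ over $J$, from left to right, and then does the same
with the type of $i$. Fix $s\in[\ha,1]$. For $0\leq n\leq2K-1$, let $E_n$ be
the event that the marks of $X'$ in $[0,s]$ whose support meets $\bar J$ are
exactly the first $n$ of these moves, in order. These events are disjoint, have
probability at least $c$, and are independent of the other marks. On $E_n$ we
have $X'_s=x_n$, where $x_n$ is a function of the other marks and $x_{n+1}$
arises from $x_n$ by the next move. The configurations $x_{K-1}$ and $x_{2K-1}$
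form a pair as in (\ref{gap}). So the voter moves inside $\bar J$ contribute at
least
\[
c\kappa\sum_{n=K-1}^{2K-2}\E\|f_{u-s}(x_{n+1})-f_{u-s}(x_n)\|_2^2
\geq\frac{c\kappa}{K}\,\E\|f_{u-s}(x_{2K-1})-f_{u-s}(x_{K-1})\|_2^2
\geq\frac{c}{\sqrt u}
\]
to the integrand in (\ref{qv}). Each voter move lies inside $\bar J$ for at
most $K$ values of $i$. Summing over $i$ and integrating over $s$ gives
(\ref{drift}).
\end{proof}

Let $U_{s,t}:=\bigcup_{i\in\Z}M_{s,t}\delta_i$. This set contains $Y_t$,
whatever the state at time $s$.

\begin{lemma}{\bf(Density and coalescence)}\label{L:coal}
For $1\leq t\leq T$, the following hold.
\begin{itemize}
\item[{\rm(a)}] $\P[z\in U_{0,t}]\leq C/\sqrt t$ for all $z$.
\item[{\rm(b)}] $\P[M_{0,t}y\neq\emptyset]\leq C\diam(y)/\sqrt t$ if $|y|$ is
finite and even.
\item[{\rm(c)}] If $|\nabla x|=1$, then $G_t(x)\leq C\sqrt t$ and
$\int_0^{t-1}\E^x|\nabla X'_s|\,ds\leq Ct$.
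\end{itemize}
\end{lemma}

\begin{proof}
Apply (\ref{drift}) to $X'_s$ with $u=t-s$, and integrate over $s\in[0,t-1]$.
With the monotonicity in Lemma~\ref{L:var}, this gives
\begin{equation}\label{energy}
\int_0^{t-1}\E^x|\nabla X'_s|\,ds\leq C\sqrt t\,G_t(x).
\end{equation}
By (\ref{dual}), $G_t(\delta_0)\leq\E^{\delta_0}|X'_t|\leq\bar m$. Duality and
translation invariance also give
\[
\P[z\in U_{0,s}]=\P^{\delta_0}[X'_s\neq\emptyset]\leq\E^{\delta_0}|\nabla X'_s|,
\qquad
\P[Y^0_s\neq Y^1_s]\leq\E|Y^0_s\oplus Y^1_s|=\E^{\delta_0}|\nabla X'_s|.
\]
Both probabilities are nonincreasing in $s$, so by (\ref{energy}) they are at
most $C/\sqrt t$ at time $t$. This proves (a). It also proves (b), since $y$ is
a sum of at most $\diam(y)$ pairs $\delta_i\oplus\delta_{i+1}$.

For (c), we may take $x=\{1,2,\ldots\}$. By (\ref{dual}),
$\P^x[X'_t(z)\neq x(z)]\leq\sum_{|i|\geq|z|}g_t(i)$. So $G_t(x)\leq C\sqrt t$
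by (\ref{mom}), and we can apply (\ref{energy}) again.
\end{proof}

Let $\rho_t:=0\vee\sup\bigcup_{i\leq0}Y^i_t$ and
$\rho^*_t:=\sup_{s\leq t}\rho_s$. A process that starts inside $(-\infty,0]$
stays inside $(-\infty,\rho^*_t]$ up to time $t$.

\begin{lemma}{\bf(Spread from any initial state)}\label{L:reach}
For each $q\geq1$, one has $\P[\rho^*_t>\ell]\leq C_q(\sqrt t/\ell)^q$ for all
$\ell>0$ and $1\leq t\leq T$.
\end{lemma}

\begin{proof}
We may assume that $q>2$. Let $p:=q+2$. If $\rho_s\leq a$, then all clouds in
question lie in $U_{0,s}\cap(-\infty,a]$ at time $s$. So for $1\leq s\leq T$,
$a\geq0$ and $\ell\geq1$, Lemma~\ref{L:coal}~(a) and (\ref{mom}) give
\[
\P[\rho_{2s}>a+\ell]-\P[\rho_s>a]
\leq\frac{C}{\sqrt s}\sum_{n\geq0}\frac{s^{p/2}}{(\ell+n)^p}
\leq C\Big(\frac{\sqrt s}{\ell}\Big)^{p-1}.
\]
Let $\lambda\geq1$. Use this with $s=2^{-n}t$ and $\ell=\lambda2^{-n/4}\sqrt t$
for all $n\geq1$ with $2^{-n}t\geq1$, and use the crude bounds at the remaining
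time in $[1,2)$. We get $\P[\rho_t>7\lambda\sqrt t]\leq C\lambda^{1-p}$, and
hence $\|\rho_t\|_{L^q}\leq C\sqrt t$.

Restarting at time $s$ from all sites in $(-\infty,\rho_s]$, we see that
$\rho^*_{2s}\leq\rho_s+\max(\rho^*_s,\tilde\rho^*_s)$, where $\tilde\rho^*_s$
has the law of $\rho^*_s$. Therefore
$\|\rho^*_{2s}\|_{L^q}\leq C\sqrt s+2^{1/q}\|\rho^*_s\|_{L^q}$. Since
$2^{1/q}<\sqrt2$, iteration gives $\|\rho^*_t\|_{L^q}\leq C\sqrt t$.
\end{proof}

\subsection{Long excursions}\label{S:exc}

Define the {\em size} of the first excursion, and its tail, by
\[
S:=\sqrt\tau\vee\sup\{|i|:i\in Y_s,\ s\leq\tau\},\qquad F(\ell):=\P[S>\ell].
\]
The sizes of later excursions are measured from their starting points.

\begin{lemma}{\bf(Invariance principle)}\label{L:inv}
Consider a sequence of triples $(r,T,\ell)$, where $r$ and $T$ are as in
Proposition~\ref{P:boot} with $R,\kappa,\omega$ fixed, $\ell^2\leq T$, and
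$\ell\to\infty$. For all $\eta,K>0$, with probability tending to one, all
excursions that start before time $K^2\ell^2$ have size at most $\eta\ell$.
Along a subsequence, $(\ell^{-1}\zeta_{\ell^2t})_{t\geq0}$ converges in law to a
Brownian motion whose variance parameter lies in $[c,C]$.
\end{lemma}

\begin{proof}
By Lemma~\ref{L:reach}, we can fix $\gamma\in(0,1)$ such that
$2\P[\rho^*_{\gamma\ell^2}>\ell]\leq1/100$ for all large $\ell\leq\sqrt T$. If
$S>3\ell$ and $\tau\leq\gamma\ell^2$, then $Y$ leaves $[-\ell,\ell]$ by time
$\tau$. At that moment it lies in $[-2\ell,2\ell]$, and it must leave
$[-3\ell,3\ell]$ within a further time $\gamma\ell^2$. So
\[
F(3\ell)\leq\P[\tau>\gamma\ell^2]+F(\ell)/100.
\]
By (\ref{H}), $t\P[\tau>t]\leq2\omega(t/2)$ for $t\leq T$. Multiplying the
display by $(3\ell)^2$ and iterating, we see that $\ell^2F(\ell)\to0$ as
$\ell\to\infty$, uniformly in $r$ and $T\geq\ell^2$. The expected number of
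excursions that start before time $K^2\ell^2$ is at most $1+CK^2\ell^2$, so the
first claim follows.

We may therefore replace $(\xi,\tau)$ by $(\xi,\tau)1_{\{S\leq\ell\}}$. The
truncated displacements are symmetric, and their variance lies in $[c,C]$ by
Lemma~\ref{L:mom}. They satisfy Lindeberg's condition because
$\ell^2F(\eta\ell)\to0$. The truncated durations have mean in $[c,C]$ and are
uniformly integrable by (\ref{H}). Donsker's theorem and the law of large
numbers for triangular arrays give the second claim.
\end{proof}

We need two standard consequences of the Karlin-McGregor formula \cite{KM59}.
Let $H$ be the first time that two out of three independent Brownian motions
meet, where the common variance parameter lies in $[c,C]$. If the motions start
within distance $d$ of each other, then
\begin{equation}\label{BMup}
\P[H>s]\leq Cd^3s^{-3/2}.
\end{equation}
If they start at $0,1,2$, then for $K\geq1$,
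\begin{equation}\label{BMlow}
\P[H>K^2\mbox{ and both gaps at time $K^2$ exceed }K]\geq cK^{-3}.
\end{equation}

\begin{lemma}{\bf(Contraction)}\label{L:contr}
For each $\delta\in(0,1/10)$ there are $K>1$ and $\ell_0$ such that
\[
F(K\ell)\leq K^{-3+10\delta}F(\ell)\qquad(\ell_0\leq\ell\leq\sqrt T/K).
\]
\end{lemma}

\begin{proof}
We take first $K$ and then $\ell_0$ large. In this proof, $C$ does not depend
on $K$. Let $\sigma$ be the minimum of $\ell^2$ and the first time that $Y$
leaves $[-\ell,\ell]$. Then $Y_\sigma\subset[-2\ell,2\ell]$ and
$\{S>K\ell\}\subset\{\tau>\sigma\}\subset\{S>\ell\}$. By the strong Markov
property, it suffices to prove the following claim. From any odd state in
$[-2\ell,2\ell]$, with probability at least $1-K^{-3+10\delta}$, the process
jumps to a one-particle state by time $(K^2-1)\ell^2$ without having left
$[-K\ell,K\ell]$.

\medskip\noindent{\em Step 1: reduction to few particles.}
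Let $n:=\lceil3/\delta\rceil$ and $I:=[-K^\delta\ell,K^\delta\ell]$. By
Lemma~\ref{L:reach} with $q=n$, the process stays in $I$ up to time $n\ell^2$,
except with probability $CK^{-3}$. The variables
$|U_{(j-1)\ell^2,j\ell^2}\cap I|$, $1\leq j\leq n$, are independent, and have
mean at most $CK^\delta$ by Lemma~\ref{L:coal}~(a). The probability that all of
them exceed $K^{2\delta}$ is thus at most $(CK^{-\delta})^n\leq CK^{-3}$. So,
except with probability $CK^{-3}$, there is a first $j\leq n$ such that at time
$j\ell^2$ the process has at most $K^{2\delta}$ particles and has not left $I$.
We restart the clock at that time.

\medskip\noindent{\em Step 2: three clouds.}
For a family of clouds, let $\chi$ be the minimum of $K^2\ell^2/2$ and the
first time that one of them leaves $[-K\ell/2,K\ell/2]$. Take three sites in
$I$, and let $E$ be the event that their clouds are pairwise different at all
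times before $\chi$. We show that $\P[E]\leq CK^{3\delta-3}$ if $\ell_0$ is
large enough. It suffices to bound the limit superior of $\P[E]$ along a
sequence as in Lemma~\ref{L:inv}, with $K$ fixed and $K^2\ell^2\leq T$. We may
assume that the invariance principle holds along this sequence and that the
rescaled starting points converge.

Number the clouds from left to right. Let $\vartheta$ be the first time that
the left end of one of them is at most $R$ beyond the right end of the previous
one. Up to time $\vartheta$ the clouds use different marks, so they can be
coupled to independent clouds. Let $\chi'$ be the minimum of $K^2\ell^2/4$ and
the first time that one of the clouds leaves $[-K\ell/4,K\ell/4]$.

Suppose that $\vartheta<\chi'$, and fix $\eta\in(0,1)$. By Lemma~\ref{L:inv},
outside an event whose probability tends to zero, all three clouds have
diameter at most $2\eta\ell$ at time $\vartheta$. Two of them then differ by an
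even configuration of diameter at most $4\eta\ell+R$. By
Lemmas~\ref{L:coal}~(b) and \ref{L:reach}, except with probability
$C\sqrt\eta$, these two agree at time $\vartheta+\eta\ell^2$, and this time is
less than $\chi$. Since $\eta$ is arbitrary,
$\P[E,\ \vartheta<\chi']\to0$.

If $\vartheta\geq\chi'$, then the independent clouds keep their order before
time $\chi'$. Consider the three limiting Brownian motions, which start in
$[-K^\delta,K^\delta]$, and put $s_j:=4^{-j}K^2$. By Lemma~\ref{L:inv},
$\limsup\P[\vartheta\geq\chi']$ is at most the probability that either
$H\geq s_1$, or one of the motions reaches $\pm K/5$ by time $H\wedge s_1$. In
the second case there is a $j\geq1$ such that $H\geq s_{j+1}$ and one of the
motions oscillates by at least $K/(20j^2)$ during $[s_{j+1},s_j]$. By
(\ref{BMup}) and independence of increments, the total probability is at most
\[
CK^{3\delta-3}\Big(1+\sum_{j\geq1}8^je^{-c4^j/j^4}\Big)\leq CK^{3\delta-3}.
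\]

\medskip\noindent{\em Step 3: parity.}
Consider the clouds of all the particles left after Step~1, and define $\chi$
for this family. Clouds that agree once agree forever. So if at least three
clouds are different at all times before $\chi$, then some fixed triple is
pairwise different at all those times. We can choose the triple to include a
cloud that exits at time $\chi$, if there is one. Then $E$ occurs for this
triple. By Step~2, this has probability at most $CK^{6\delta}K^{3\delta-3}$.

Otherwise, at some time before $\chi$, the clouds take at most two different
values. Their number is odd, so exactly one value occurs an odd number of
times. From then on $Y$, which is the sum of the clouds, equals one of them. By
Lemma~\ref{L:inv}, for $\ell_0$ large, except with probability $K^{-3}$, all
excursions of all these clouds that start before time $K^2\ell^2$ have size at
most $\ell$. Then $Y$ jumps to a one-particle state within a further time
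$\ell^2$, and moves at most a further distance $2\ell$ before doing so.

In total we have used time at most $(n+1+K^2/2)\ell^2$, and the process has
stayed within distance $(2+K/2)\ell$ of the origin. The exceptional events have
probability at most $CK^{9\delta-3}$. For $K$ large, this proves the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:boot}]
Iterating Lemma~\ref{L:contr}, we see that for each $\eps>0$,
\begin{equation}\label{Ftail}
F(\ell)\leq C\ell^{-3+\eps}\qquad(1\leq\ell\leq\sqrt T).
\end{equation}
Let $2\leq t\leq2T$ and $\ell:=t^{(1+\eps)/2}$. The set $U_{t/2,t}$ contains
$Y_t$ and is independent of the event $\{\tau>t/2\}$. So by
Lemma~\ref{L:coal}~(a), (\ref{mom}) and (\ref{Ftail}),
\[
\mu(t)\leq\P[\tau>t/2]\;\E\big|U_{t/2,t}\cap[-\ell,\ell]\big|
+\sum_{|i|>\ell}g_t(i)\leq Ct^{-3/2+\eps}+C_pt^{-p\eps/2}.
\]
Now take $p\geq3/\eps$. For $t\leq2$ we use the crude bounds.
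\end{proof}

\subsection{Continuity}

Proposition~\ref{P:boot} will give continuity of $m$ at points where it is
finite. For the other points we need a compactness argument. It is related to
the arguments for `extinction versus unbounded growth' in \cite{Han99,SS08a}.

\begin{lemma}{\bf(An isolated odd cluster)}\label{L:compact}
Let $r_n\to r$ in $\Ri_R$. Let $Z_n$ be random finite odd subsets of $\Z$ with
$\E|Z_n|\leq B<\infty$, and let $\tilde Z_n$ be the state at time one of the
interface model for $r_n$ started in $Z_n$. Assume that
$\E\phi(\tilde Z_n)-\E\phi(Z_n)\to0$ for each translation invariant function
$\phi$ with $0\leq\phi(y)\leq|y|$. Then $m(r)\leq B$.
\end{lemma}

\begin{proof}
For $y\in\hat S$, let $\phi_{y,\ell}(Z)$ count the {\em $\ell$-isolated copies}
of $y$ in $Z$. By this we mean the $i\in\Z$ such that $Z$ agrees with $y+i$
within distance $\ell$ of the convex hull of $y+i$. This count is nonincreasing
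in $\ell$. After passing to a subsequence, we can define
\[
\nu(y):=\lim_{\ell\to\infty}\lim_{n\to\infty}\E\phi_{y,\ell}(Z_n)
\qquad(y\in\hat S).
\]
For finitely many given shapes and $\ell$ large, different $\ell$-isolated
copies are disjoint. Hence $\sum_y|y|\nu(y)\leq B$.

We may also assume that $|Z_n|$ and the gaps between consecutive particles of
$Z_n$ converge jointly in law, where gaps may take the value $\infty$. The
infinite gaps divide the limit into finitely many finite clusters, and at least
one of these is odd. By Fatou's lemma, $\nu(y)$ is at least the expected number
of clusters of shape $y$. So $\nu(\hat S)\geq1$.

Let $P$ be the transition matrix of $\hat Y$ over one unit of time, for the
rates $r$. By the crude bounds, a $3\ell$-isolated copy of $y$ in $Z_n$ turns
into an $\ell$-isolated copy of $y'$ in $\tilde Z_n$, lying within distance
$\ell$ of it, with probability at least $P(y,y')-o(1)$ as $n,\ell\to\infty$.
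For $y$ in a finite set and $\ell$ large, different copies give rise to
different copies. The assumption of the lemma now yields $\nu P\leq\nu$. Since
$\nu$ is finite, $\nu P=\nu$. The one-particle state can be reached from every
state in $\hat S$ by nearest-neighbour jumps. So it is positive recurrent, and
$\nu/\nu(\hat S)$ is the law of $\hat Y_\infty$. Thus
$m(r)\leq B/\nu(\hat S)\leq B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:cont}]
Lemma~\ref{L:compact}, applied with $Z_n$ distributed as $\hat Y_\infty$ for
the rates $r_n$, shows that $m$ is lower semicontinuous. So $m$ is continuous
at each point where it is infinite.

Now let $m(r_0)<\infty$, write $\mu_0$ for the corresponding function $\mu$,
and put
\[
\omega(a):=\int_a^\infty\mu_0(t)\,dt+2(1+a)^{-1/4}.
\]
Choose a $\kappa$ that works on a neighbourhood of $r_0$, and let $C$ be the
constant of Proposition~\ref{P:boot} for $\eps=1/10$. Choose $T_0\geq2$ such
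that $\int_a^\infty Ct^{-7/5}dt\leq(1+a)^{-1/4}$ for all $a\geq T_0$. By
coupling the graphical representations and using the crude bounds, we see that
$\mu(t)$ and $\P[\tau>t]$ are continuous in $r$, uniformly on bounded time
intervals. So for $r$ in a neighbourhood of $r_0$,
\[
\int_0^{T_0}|\mu(t)-\mu_0(t)|\,dt\leq(1+T_0)^{-1/4}.
\]
For such $r$, (\ref{H}) holds with $T=T_0$. Suppose that it holds for some
$T\geq T_0$. Then Proposition~\ref{P:boot} gives
$\int_a^{2T}\mu\,dt\leq(1+a)^{-1/4}$ for $T_0\leq a\leq2T$. For $a<T_0$ we
deduce that
\[
\int_a^{2T}\mu\,dt\leq\int_a^{T_0}\mu_0\,dt+2(1+T_0)^{-1/4}\leq\omega(a).
\]
So (\ref{H}) holds with $2T$ in place of $T$. By induction it holds for all
$T$. Hence $\P[\tau>t]\leq\mu(t)\leq Ct^{-7/5}$ for all $t\geq1$ and all $r$ in
the neighbourhood. Continuity at $r_0$ follows from (\ref{cycle}) and dominated
convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:equiv}]
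If (i) holds, then (\ref{H}) holds for all $T$ with
$\omega(a)=\int_a^\infty\mu\,dt$. So $\sup_t\E|Y_t|<\infty$ by
Lemma~\ref{L:ui}, which gives (ii).

Assume (ii). Then there are a $b<\infty$ and arbitrarily large $t$ with
$\int_0^t\E|Y_s|\,ds\leq bt$. For each such $t$ there is an $s\in[t/2,t]$ with
$\E|Y_s|\leq2b$. This gives times $t_n\to\infty$ with $\E|Y_{t_n}|\leq2b$ and
$\int_0^{t_n}\E|Y_s|\,ds\leq2bt_n$. Let $Z_n$ be the state of $Y$ at an
independent uniform time in $[0,t_n]$. For $\phi$ as in Lemma~\ref{L:compact},
\[
\big|\E\phi(\tilde Z_n)-\E\phi(Z_n)\big|
\leq\frac1{t_n}\int_0^1\big(\E|Y_s|+\E|Y_{t_n+s}|\big)\,ds\longrightarrow0.
\]
So that lemma gives (i).

If (i) holds, then Lemma~\ref{L:coal}~(c) shows that $X'$ satisfies (ii), and
hence (iii) holds. The converse follows since $X''=X$. Finally, (\ref{dual}),
with the roles of $X$ and $X'$ exchanged, shows that (iv) says that
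$\E|Y'_t|$ is bounded when $Y'$ starts with one particle. By the first two
paragraphs, applied to $X'$, this is equivalent to (iii).
\end{proof}

\subsection{Tails}

In this section $X$ is a fixed system with strong interface tightness. By
Theorem~\ref{T:equiv}, the results of Sections~\ref{S:diff}--\ref{S:exc} hold
for all $T$, and they also hold with the roles of $X$ and $X'$ exchanged.

\begin{proof}[Proof of Theorem~\ref{T:tails}~(a)]
The bound for $\tau$ is contained in (\ref{Ftail}). Decomposing as in
(\ref{lastexit}), we get, uniformly in $t$,
\begin{equation}\label{diam}
\P[\diam Y_t>2\ell]\leq F(\ell)+C\,\E[S^2;\,S>\ell]\leq C\ell^{-1+\eps}.
\end{equation}
Now let $t\to\infty$.
\end{proof}

\begin{lemma}{\bf(Narrow configurations)}\label{L:narrow}
Let $a$ be large, and let $y\subset[0,a^{1/4}]$ have an odd number of
particles. Except with probability $Ca^{-1/8}$, the following hold.
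\begin{itemize}
\item[{\rm(a)}] The process $M_{0,t}y$ stays in $[-a^{2/5},a^{2/5}]$ up to time
$a^{3/4}$, and agrees with $Y^0_t$ from then on.
\item[{\rm(b)}] The cloud $Y^0$ stays in $[-\sqrt a\log a,\sqrt a\log a]$ up to
time $a$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows from Lemma~\ref{L:reach}, and from Lemma~\ref{L:coal}~(b)
applied to $y\oplus\delta_0$. For (b), recall that excursions end at a bounded
rate. So at most $Ca$ of them start by time $a$, except with probability
$e^{-ca}$. By (\ref{Ftail}), they all have size at most $\sqrt a$, except with
probability $Ca^{-1/4}$. The variable $\xi1_{\{S\leq\sqrt a\}}/\sqrt a$ is
symmetric, bounded by one, and has variance at most $C/a$. Hence its
exponential has mean at most $1+C/a$. By Doob's inequality, the partial sums of
$Ca$ independent copies stay below $\log a-1$ in absolute value, except with
probability $C/a$.
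\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:tails}~(b)]
Fix a large $K$. Call three odd configurations {\em $j$-good} if their
diameters are at most $K^{j/2}$ and the distances between them are at least
$K^j$. Let a $j$-good triple evolve independently for a time $K^{2j+2}$. We use
Lemma~\ref{L:narrow}~(a) with $a=K^{2j}$, together with Lemma~\ref{L:inv},
(\ref{BMlow}) and (\ref{diam}). These show that for $j\geq j_0(K)$, with
probability at least $cK^{-3}$, the three stay more than $R$ apart and end
$(j+1)$-good. Here $c$ does not depend on $K$. As long as they are more than
$R$ apart, their union evolves as $Y$.

Since $m>1$, the process can reach a state with at least three particles before
time $\tau$. From there, nearest-neighbour jumps can lead to a $j_0$-good triple
of single particles before time $\tau$. Hence
$\P[\tau>K^{2j}]\geq c_K(cK^{-3})^j$ for all large $j$, with $c_K>0$. As $K$ is
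arbitrary, $\P[\tau>t]\geq t^{-3/2-o(1)}$. Part (a) gives the upper bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:tails}~(c)]
We will write $Y$ as a sum of narrow odd configurations and a remainder, and
control the remainder by a Lyapunov function.

\medskip\noindent{\em Step 1: a Lyapunov function.}
For finite $y$, choose $x$ with $\nabla x=y$. In this proof we put
$G_u(y):=\sum_z\Var^x(X_u(z))$, which by type-symmetry does not depend on the
choice of $x$. Note that $2G_u(y)$ is the expected number of sites where two
independent copies of $X_u$, both started in $x$, disagree. By linearity, it
follows that $G_u(y\oplus y')\leq G_u(y)+G_u(y')$. We have
$G_u(\delta_0\oplus\delta_1)\leq C$ by Theorem~\ref{T:equiv}~(iv), and
$G_u(\delta_0)\leq C\sqrt u$ for $u\geq1$ by Lemma~\ref{L:coal}~(c). Define
\[
\Phi_u(y):=\int_0^1\E^y[G_{u-s}(Y_s)]\,ds\qquad(u\geq2).
\]
Then $\Phi_u$ is subadditive as well. Lemma~\ref{L:var} gives
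$G_u(y)\geq\Phi_u(y)\geq\E^y[G_{u-1}(Y_1)]\geq c\,\E^y|Y_1|/\sqrt u$. Since
each particle is left untouched for a unit of time with probability at least
$c$, we conclude that
\begin{equation}\label{Phibd}
c|y|/\sqrt u\leq\Phi_u(y)\leq C\big(\sqrt u+\diam y\big).
\end{equation}
A mark adds an even configuration of diameter at most $R$ to $y$, so it changes
$\Phi_u(y)$ by at most $C$. Marks change $y$ at rate at most $C|y|$. If
${\cal L}$ is the generator of $Y$, then by (\ref{drift}) there is a constant
$b<\infty$ such that
\[
({\cal L}-\partial_u)\Phi_u(y)=\E^y[G_{u-1}(Y_1)]-G_u(y)\leq-\frac{|y|}{b\sqrt u}.
\]
Put $\Theta_u:=\Phi_u/\sqrt u$. Then
$({\cal L}-\partial_u)\Theta_u(y)\leq(\ha\Theta_u(y)-|y|/b)/u$.

Now let $u=a-t$ run from $a$ down to $a/2$, and let $w_t$ evolve as $Y$. When
we apply ${\cal L}-\partial_u$ to either of the exponentials below, the terms
beyond the first order in $\theta$ are at most $C\theta^2|w_t|/a$ times the
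exponential. So there is a $\theta_0>0$, not depending on $a$, such that for
$0\leq\theta\leq\theta_0$:
\begin{itemize}
\item[(S1)] $\exp\big(\theta\Phi_u(w_t)/\sqrt{a/2}\big)$ is a supermartingale;
\item[(S2)] $\exp\big(\theta\Theta_u(w_t)\big)$ is a supermartingale up to the
first time that $|w_t|<b\,\Theta_u(w_t)$.
\end{itemize}

\medskip\noindent{\em Step 2: one stage.}
An {\em $a$-decomposition} of a configuration is a way of writing it as
$w\oplus y_1\oplus\cdots\oplus y_N$, where the $y_i$ are odd and have diameter
at most $a^{1/4}$. We call the $y_i$ {\em walkers} and $w$ the {\em remainder}.
The {\em cost} of the decomposition is $P:=N/b+\Theta_a(w)$.

Let $a$ be large. Given an $a$-decomposition of the current state, we construct
an $(a/2)$-decomposition of the state a time $a/2$ later. All summands evolve
with the same marks. At the first time that $|w_t|<b\,\Theta_u(w_t)$, if there
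is one, we replace the remainder by its $N':=|w_t|$ particles, which become
{\em new} walkers, and set $w$ to $\emptyset$. If there is no such time, then
$N':=0$.

Divide $\Z$ into blocks of length $\ell:=\lceil\sqrt a\log a\rceil$. Group the
old walkers according to the block that contains their left-most particle at
the start. Group the new walkers separately, in the same way, at the time they
are created. A group {\em fails} as soon as a member has a particle at distance
more than $2\ell$ from the block. It also fails if, at the end of the stage, a
member has diameter more than $(a/2)^{1/4}$. When a group fails, we remove its
members and add their sum to a second remainder $w'$, which starts empty and
also evolves with the same marks. At the end, the surviving walkers and the
remainder $w_{a/2}\oplus w'_{a/2}$ form an $(a/2)$-decomposition. Let
$\tilde P$ be its cost.

By (\ref{Phibd}), a failure increases $\Phi_u(w'_t)/\sqrt{a/2}$ by at most
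$C_1\log a$, for some constant $C_1$. Let $I$ and $I'$ be $C_1\log a$ times the
numbers of old and new groups that fail, respectively. Put
\[
A_1:=N'/b+\Theta_{a/2}(w_{a/2})-\Theta_a(w),\qquad
A_2:=\Theta_{a/2}(w'_{a/2})-I-I'.
\]
Decreasing $\theta_0$ if necessary, we may assume that
$8\theta_0C_1\leq1/16$. By (S2), $\E e^{\theta_0A_1}\leq1$. By (S1), applied
between failures, $\E e^{\theta_0A_2}\leq1$.

By Lemma~\ref{L:narrow} and (\ref{diam}), a group with $n$ members fails with
probability at most $Cna^{-1/8}$. Whether it fails depends only on the marks
within distance $3\ell$ of its block. So old groups whose block indices agree
modulo $8$ fail independently. H\"older's inequality over the eight classes
gives
\[
\E e^{\theta_0I}\leq\exp\big(CNa^{-1/8}a^{8\theta_0C_1}\big)
\leq e^{\theta_0\eps_aN},\qquad\mbox{where }\eps_a:=C_2a^{-1/16}
\]
for a suitable constant $C_2$. The same holds for the new groups, conditionally
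on the past at the time of their creation. Thus $A_3:=I-\eps_aN$ and
$A_4:=I'-\eps_aN'$ also satisfy $\E e^{\theta_0A_i}\leq1$.

Subadditivity gives $\tilde P\leq P+A_1+A_2+I+I'$, and we have
$N+N'\leq b(P+A_1)$. Therefore
\[
\tilde P\leq(1+b\eps_a)(P+A_1)+A_2+A_3+A_4.
\]
If $b\eps_a\leq1$, then the inequalities of H\"older and Jensen yield
\begin{equation}\label{stage}
\E e^{\theta\tilde P}\leq e^{\theta(1+b\eps_a)P}\qquad(0\leq\theta\leq\theta_0/8).
\end{equation}

\medskip\noindent{\em Step 3: iteration.}
Fix $a_0=2^{n_0}$ so large that Step~2 applies for $a\geq a_0$ and
$\prod_{n>n_0}(1+b\eps_{2^n})\leq2$. The initial state $\delta_0$ has a
$2^n$-decomposition with one walker and cost $1/b$. Apply (\ref{stage}) with
$a=2^n,2^{n-1},\ldots,2a_0$. We obtain an $a_0$-decomposition of $Y_{2^n-a_0}$
whose cost satisfies $\E e^{\theta_0P/16}\leq e^{\theta_0/(8b)}$. By
(\ref{Phibd}),
\[
|Y_{2^n-a_0}|\leq N(a_0^{1/4}+1)+|w|\leq Ca_0P.
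\]
Letting $n\to\infty$ and using Fatou's lemma completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:intro}]
The rates of the three models lie in $\Ri_{2L}$ and are continuous in
$\alpha\in(0,1]$, so $m$ is continuous by Theorem~\ref{T:cont}. For $\alpha=1$,
the dual $Y'$ of $X$ is a system of annihilating random walks, in which a
single particle stays single. So $X'$ exhibits strong interface tightness, and
$m(1)<\infty$ by Theorem~\ref{T:equiv}. This proves (a). Part~(b) is
Theorem~\ref{T:tails}~(c). Part~(c) follows from (a) and
\cite[Thm~1]{Swa13}, which states that for these three models, with
$0<\alpha\leq1$, strong interface tightness implies noncoexistence.
\end{proof}

\end{document}
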